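\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\oU}{{\overline U}}
\newcommand{\calR}{\mathcal R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
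\newcommand{\ra}{\rangle}

\begin{document}

\title[Eigenvalues of Radon transforms]
{Eigenvalues of Radon transforms on finite reductive groups and the sum of all unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite reductive group, and let $P=LU$ and $\overline P=L\oU$ be opposite parabolic subgroups. Summation over $\oU$ and then over $U$ defines an operator $\calR$ on functions on $G/U$. On the flag variety its eigenvalues have long been known from the theory of Hecke algebras. For $G=GL_n(\FF_q)$, I.~Motorin and K.~Yamashita computed the spectrum on the whole of $G/U$ when $n\le 3$, and conjectured that it always consists of powers of $q$.

We find all eigenvalues of $\calR$ and their multiplicities, for every $G$ and every $P$. This proves the conjecture. The main step is an identity in the integral group ring, which exhibits $\calR$ as the ratio of two central elements: the sum of the unipotent elements of $G$ and the corresponding sum for $L$. For $GL_n(\FF_q)$ we express the eigenvalues through contents of Young diagrams and give a product formula for the multiplicities.
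\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
Throughout, $\bG$ is a connected reductive group over $\overline{\FF}_p$ with a Steinberg endomorphism $F$, and $G=\bG^F$. We write $q$ for the positive real number such that some power $F^m$ is the Frobenius map of an $\FF_{q^m}$-structure. The main case is that of a group defined over $\FF_q$, but the Suzuki and Ree groups are allowed. The fixed points of an $F$-stable subgroup are denoted by the same letter in ordinary type. We write $N_G$ for the number of positive roots of $\bG$, and $G_u$ for the set of unipotent elements of $G$.

For a subset $A\subset G$ put $[A]=\sum_{a\in A}a\in\ZZ G$. For a subgroup $H$ put $e_H=[H]/|H|$. Functions and representations are complex unless we specify other coefficients.

\subsection{The Radon transform}
Fix opposite $F$-stable parabolic subgroups $\bP=\bL\bU$ and $\overline\bP=\bL\overline\bU$, and set $d=\dim\bU$. Then $|U|=|\oU|=q^d$. The Radon transform and its adjoint are
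\begin{align*}
R&:\Fun(G/U)\to\Fun(G/\oU), & (Rf)(g)&=\sum_{v\in\oU}f(gv),\\
R'&:\Fun(G/\oU)\to\Fun(G/U), & (R'h)(g)&=\sum_{u\in U}h(gu).
\end{align*}
Our problem is to find the spectrum of $\calR=R'R$.

This operator commutes with left translations by $G$ and right translations by $L$. Let $V_\pi$ be a module with character $\pi\in\Irr(G)$. Then
\begin{equation}\label{decomp}
\Fun(G/U)=\bigoplus_\pi V_\pi^*\otimes V_\pi^U=\bigoplus_{\pi,\sigma}E(\pi,\sigma),
\end{equation}
where $\sigma\in\Irr(L)$, and $E(\pi,\sigma)$ is the tensor product of $V_\pi^*$ with the $\sigma$-isotypic part of $V_\pi^U$. Let $m(\pi,\sigma)$ be the multiplicity of $\sigma$ in $V_\pi^U$. It is also the multiplicity of $\pi$ in the Harish-Chandra induction of $\sigma$. By Schur's lemma, $\calR$ acts on $E(\pi,\sigma)$ through a square matrix of size $m(\pi,\sigma)$.

\subsection{Earlier results}
Suppose that $\bG$ is split and that $P=B$ is a Borel subgroup. On the subspace $\Fun(G/B)$ the operator $\calR$ is the central element $T_{w_0}^2$ of the Hecke algebra. Its eigenvalues were found by T.~Springer (see \cite[Theorem 9.2.2]{GP}), and they can be expressed through Lusztig's invariants $a$ and $A$ (see \cite{Lu84}, \cite{BM}). For a Borel subgroup of $GL_n(\FF_q)$, T.~Hausel, M.~Mereb and M.~Wong \cite{HMW} extended this computation to the Yokonuma--Hecke algebra, that is, to all of $\Fun(G/U)$.

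For other parabolic subgroups, A.~Brouwer \cite{Br} treated $\Fun(G/P)$ in the language of oppositeness graphs. N.~Elber and H.~Lheem \cite{EL} studied representations induced from one-dimensional characters of Siegel parabolic subgroups. In general, $R$ is invertible over $\ZZ[1/p]$ by a theorem of Howlett--Lehrer \cite{HL} and Dipper--Du \cite{DD}.

The problem for the whole of $\Fun(G/U)$, with $G=GL_n(\FF_q)$ and $P$ arbitrary, was taken up by I.~Motorin and K.~Yamashita \cite{MY} at the suggestion of R.~Bezrukavnikov. They found the eigenvalues for $n=2,3$, obtained partial results for maximal parabolic subgroups, and proposed the following.

\medskip
\noindent{\bf Conjecture} (\cite[Section 7]{MY}). {\it For $G=GL_n(\FF_q)$ and any $P$, every eigenvalue of $\calR$ is a power of $q$.}

\subsection{Unipotent elements}
We shall deduce the answer from an identity that does not mention representations.

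\begin{Thm}\label{identity}
In $\ZZ G$ one has
\begin{equation}\label{integral}
[G_u]\,[U]=[U]\,[\oU]\,[L_u]\,[U].
\end{equation}
Equivalently, $|G_u\cap gU|=|U\oU L_u\cap gU|$ for every $g\in G$.
\end{Thm}

The closest earlier statement known to us is due to N.~Kawanaka \cite{Ka75}. For $P=B$ he proved that $|G_u\cap gB|=|U\oU\cap gB|$. This is Theorem \ref{identity} summed over the cosets of $U$ in $gB$.

\subsection{The spectrum}
Let $D_G$ be the Alvis--Curtis duality on virtual characters of $G$, normalized so that it takes the trivial character to the Steinberg character. For $\pi\in\Irr(G)$, let $a_\pi$ and $A_\pi$ be the lowest and the highest exponent in the degree polynomial of $\pi$. These notions are recalled in Section \ref{duality}. Put
\[
\omega_\pi=\frac{(D_G\pi)(1)}{\pi(1)},\qquad \kappa(\pi)=N_G-a_\pi-A_\pi,
\]
and use the same notation for characters of $L$.

\begin{Thm}\label{spectrum}
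Suppose that $m(\pi,\sigma)\ne0$.

1) The operator $\calR$ acts on $E(\pi,\sigma)$ by the scalar $|U|\,\omega_\pi/\omega_\sigma$.

2) This scalar equals $q^{k(\pi,\sigma)}$, where
\[
k(\pi,\sigma)=d+\kappa(\pi)-\kappa(\sigma)
\]
is an integer between $0$ and $2d$.

3) The multiplicity of $q^k$ as an eigenvalue of $\calR$ is
\[
M_k=\sum_{k(\pi,\sigma)=k}m(\pi,\sigma)\,\pi(1)\,\sigma(1).
\]
\end{Thm}

Thus the conjecture holds, and it holds for all finite reductive groups. Theorem \ref{identity} and part 1) of Theorem \ref{spectrum} do not depend on any classification of characters. Part 2) uses one consequence of Lusztig's classification. For $GL_n(\FF_q)$, Green's degree formula can be used instead, and it gives a combinatorial answer (Theorem \ref{gln}).

\subsection{Contents}
Theorem \ref{identity} is proved in Section \ref{central}. In Section \ref{duality} we evaluate a central element of the group algebra on irreducible representations, and Section \ref{proof} contains the proof of Theorem \ref{spectrum}. Section \ref{linear} deals with $GL_n(\FF_q)$. In Section \ref{conseq} we draw some consequences, including an inversion formula for $R$ and a formula for counting Stokes data.

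\section{An alternating sum over parabolic subgroups}\label{central}

\subsection{The element $z_G$}
Let $\calP$ be the finite set of all $F$-stable parabolic subgroups of $\bG$, including $\bG$ itself. We denote the unipotent radical of $\bQ\in\calP$ by $\bU_Q$. The standard properties of parabolic subgroups used in this section can be found in \cite{DM}.

Suppose we are given an $F$-stable maximal torus $\bT$ inside an $F$-stable Borel subgroup $\bB$. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots. The map $F$ permutes the root subgroups, and hence each of these sets. The elements of $\calP$ containing $\bB$ are the groups $\bQ_J$, where $J\subset\Delta$ is $F$-stable. The roots of $\bQ_J$ form the set $\Phi^+\cup\Phi_J$, where $\Phi_J$ is the subsystem spanned by $J$. Each $\bQ\in\calP$ is $G$-conjugate to exactly one $\bQ_J$, and we let $r(\bQ)$ be the number of $F$-orbits on $J$.

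Define
\[
z_G=\sum_{\bQ\in\calP}(-1)^{r(\bQ)}e_{U_Q}\in\ZZ[1/p]G.
\]
Conjugation by $G$ permutes the summands, so $z_G$ is central. The corresponding element $z_L$ commutes with $e_U$ and $e_\oU$, because $L$ normalizes $U$ and $\oU$.

\begin{Prop}\label{key}
One has $z_G\,e_U=|U|\,z_L\,e_Ue_\oU e_U$.
\end{Prop}

We prove this by cancelling most of the terms of $e_Uz_G$. The cancellation is the one that underlies Curtis's theorem that duality commutes with Harish-Chandra restriction (\cite{Cu}; see also \cite{DL}). We carry it out on idempotents instead of characters, which keeps track of the operator $e_Ue_\oU e_U$.

\subsection{Projections}
Let $\bQ\in\calP$. Both $\bP$ and $\bQ$ contain $F$-stable Borel subgroups, and the intersection of two such subgroups contains an $F$-stable maximal torus. We can therefore choose $F$-stable $\bT\subset\bB\subset\bQ$ with $\bT\subset\bP$. We call such a pair $(\bT,\bB)$ {\it adapted} to $\bQ$. There is then a cocharacter $\xi$ of $\bT$ such that the roots of $\bP$ are those with $\la\alpha,\xi\ra\ge0$. Since $\bP$ is $F$-stable, the sign of $\la\alpha,\xi\ra$ is constant on $F$-orbits of roots.

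Put
\[
\bQ^\flat=(\bP\cap\bQ)\,\bU_Q.
\]
Let $\bM$ be the Levi subgroup of $\bQ$ containing $\bT$; it is $F$-stable. One has $\bP\cap\bQ=(\bP\cap\bM)(\bP\cap\bU_Q)$, and $\bP\cap\bM$ is a parabolic subgroup of $\bM$ with unipotent radical $\bU\cap\bM$. Hence
\begin{equation}\label{flat}
\bQ^\flat=(\bP\cap\bM)\ltimes\bU_Q
\end{equation}
is an element of $\calP$ contained in $\bQ$, with unipotent radical $(\bU\cap\bM)\ltimes\bU_Q$.

\begin{Lem}\label{absorb}
For every $\bQ\in\calP$ one has $e_Ue_{U_Q}=e_Ue_{U_{Q^\flat}}$.
\end{Lem}

\begin{proof}
Both factors of $(\bU\cap\bM)\ltimes\bU_Q$ are $F$-stable. So $U_{Q^\flat}=(U\cap M)\ltimes U_Q$, and $e_{U_{Q^\flat}}=e_{U\cap M}\,e_{U_Q}$. It remains to use $e_Ue_{U\cap M}=e_U$.
\end{proof}

\begin{Lem}\label{cancel}
Let $\bS\in\calP$. The sum
\[
\sum_{\bQ\in\calP,\ \bQ^\flat=\bS}(-1)^{r(\bQ)}
\]
equals $(-1)^{r(\bS)}$ if $\bS$ lies in an $F$-stable parabolic subgroup opposite to $\bP$. Otherwise it is zero.
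\end{Lem}

\begin{proof}
Choose $(\bT,\bB)$ adapted to $\bS$, with $\xi$ as above, and write $\bS=\bQ_J$. Any $\bQ$ in the sum contains $\bS$, so $\bQ=\bQ_K$ for an $F$-stable set $K\supset J$. The pair $(\bT,\bB)$ is adapted to all such groups. By \eqref{flat}, the roots of $\bQ_K^\flat$ are
\[
(\Phi^+\setminus\Phi_K)\cup\{\alpha\in\Phi_K:\ \la\alpha,\xi\ra\ge0\}.
\]
This set equals $\Phi^+\cup\Phi_J$ if and only if
\[
\la\alpha,\xi\ra=0\ \text{ for }\alpha\in J,\qquad
\la\alpha,\xi\ra>0\ \text{ for }\alpha\in K\setminus J.
\]
Necessity is seen by testing the roots $\pm\alpha$ with $\alpha\in K$. Sufficiency follows by expanding a root of $\Phi_K$ in simple roots.

So the sum is empty unless $\xi$ vanishes on $J$. If $\xi$ does vanish on $J$, then $K\setminus J$ runs over all $F$-stable subsets of the $F$-stable set
\[
\Delta_+=\{\alpha\in\Delta:\ \la\alpha,\xi\ra>0\}.
\]
The signs then cancel unless $\Delta_+$ is empty, and in that case the only term is $(-1)^{r(\bS)}$.

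The two conditions, that $\xi$ vanish on $J$ and that $\Delta_+$ be empty, say together that $\la\alpha,\xi\ra\le0$ for all roots of $\bS$. In other words, $\bS$ lies in the parabolic subgroup $\bP'$ defined by $-\xi$. The group $\bP'$ is $F$-stable, and it is the only parabolic subgroup opposite to $\bP$ that contains $\bT$. Since $\bT\subset\bS$, no other opposite subgroup can contain $\bS$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
The group $\bU$ acts simply transitively on the parabolic subgroups opposite to $\bP$. Hence the $F$-stable ones are the groups $u\overline\bP u^{-1}$ with $u\in U$, each listed once. They are conjugate, so no two of them contain a common parabolic subgroup. Lemmas \ref{absorb} and \ref{cancel} now give
\[
e_Uz_G=\sum_{\bQ\in\calP}(-1)^{r(\bQ)}e_Ue_{U_{Q^\flat}}
=\sum_{u\in U}\ \sum_{\bS\in\calP,\ \bS\subset\overline\bP}(-1)^{r(\bS)}\,e_U\,u\,e_{U_S}\,u^{-1}.
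\]
The groups $\bS\in\calP$ contained in $\overline\bP$ are the groups $\bS'\overline\bU$, where $\bS'$ is an $F$-stable parabolic subgroup of $\bL$. For these, $U_S=U_{S'}\ltimes\oU$ and $r(\bS)=r(\bS')$. Therefore
\[
\sum_{\bS\subset\overline\bP}(-1)^{r(\bS)}e_{U_S}=z_Le_\oU.
\]
Using $e_Uu=e_U$ and $\sum_{u\in U}u^{-1}=|U|e_U$, we obtain $e_Uz_G=|U|\,e_Uz_Le_\oU e_U$. As $z_G$ and $z_L$ commute with $e_U$, this is the assertion. \qed

\subsection{Proof of Theorem \ref{identity}}
We use Springer's formula \cite{Sp}: for $g\in G$,
\[
\sum_{\bQ\in\calP,\ g\in U_Q}(-1)^{r(\bQ)}\,|Q/U_Q|_p=
\begin{cases}1&\text{if }g\in G_u,\\ 0&\text{otherwise.}\end{cases}
\]
Here $|\cdot|_p$ is the $p$-part of the order. Equivalently, $D_G$ takes the regular character to $|G|/|G|_p$ times the characteristic function of $G_u$; see also \cite{DM}.

Since $|Q/U_Q|_p=|G|_p/|U_Q|$, the formula says that $[G_u]=|G|_p\,z_G$. In the same way $[L_u]=|L|_p\,z_L$. Multiply Proposition \ref{key} by $|G|_p|U|=|L|_p|U|^2$. The result is \eqref{integral}.

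For the second formulation, compare the coefficients of $g$ on the two sides of \eqref{integral}, and note that multiplication $U\times\oU\times L\to G$ is injective. \qed

\medskip
\noindent{\bf Example.} Let $G=SL_2(\FF_q)$ and let $U$ be upper triangular. A coset $gU$ is determined by the first column $(x,y)$ of $g$. If $y\ne0$, the trace takes each value once on $gU$, so this coset contains one unipotent element. If $y=0$, it contains $q$ unipotent elements when $x=1$ and none otherwise. The elements of $U\oU$ have first columns $(1+ab,b)$ with $a,b\in\FF_q$, which gives the same numbers.

\section{Duality and degrees of characters}\label{duality}

\subsection{The action of $z_G$}
Fix $F$-stable $\bT\subset\bB$. The duality is defined on irreducible characters by
\[
D_G\pi=\sum_J(-1)^{r(\bQ_J)}\operatorname{Ind}_{Q_J}^G\big(V_\pi^{U_{Q_J}}\big),
\]
where $J$ runs over the $F$-stable subsets of $\Delta$. It is self-adjoint for the usual inner product. By a theorem of Alvis \cite{Al} and Kawanaka \cite{Ka82}, one of $\pm D_G\pi$ is an irreducible character. In particular $\omega_\pi$ is a non-zero rational number.

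\begin{Lem}\label{omega}
The element $z_G$ acts on $V_\pi$ by $\omega_\pi$.
\end{Lem}

\begin{proof}
Being central, $z_G$ acts by a scalar. The group $\bQ_J$ has $|G/Q_J|$ conjugates in $\calP$. So the trace of $z_G$ on $V_\pi$ is
\[
\sum_J(-1)^{r(\bQ_J)}\,|G/Q_J|\,\dim V_\pi^{U_{Q_J}}=(D_G\pi)(1).\qedhere
\]
\end{proof}

\subsection{Degree polynomials}
We follow \cite[Section 2.3]{GM}. Let $W$ be the Weyl group, and let $\bT_w$ be an $F$-stable maximal torus of type $w\in W$. Write $\rk$ for the relative $F$-rank, and put $\varepsilon_w=(-1)^{\rk\bG-\rk\bT_w}$. In terms of order polynomials, set
\[
g_w(t)=t^{-N_G}\,\frac{|G|(t)}{|T_w|(t)}.
\]
This is a monic real polynomial of degree $N_G$. Its roots are roots of unity, and $1$ is a root of multiplicity $\rk\bG-\rk\bT_w$. The degree polynomial of a virtual character $\varphi$ is
\[
\Deg_\varphi(t)=\frac1{|W|}\sum_{w\in W}\ \sum_{\theta\in\Irr(T_w)}
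\la\varphi,R_{\bT_w}^{\bG}\theta\ra\,\varepsilon_w\,g_w(t),
\]
where $R_{\bT_w}^{\bG}\theta$ is the Deligne--Lusztig character. It satisfies $\Deg_\varphi(q)=\varphi(1)$. For $\pi\in\Irr(G)$, the number $A_\pi$ is the degree of $\Deg_\pi$, and $a_\pi$ is its order of vanishing at $0$.

We need two published results.
\begin{itemize}
\item[(a)] One has $D_G(R_{\bT_w}^{\bG}\theta)=\varepsilon_wR_{\bT_w}^{\bG}\theta$ (\cite{DL}; see \cite[Section 3.4]{GM}).
\item[(b)] For $\pi\in\Irr(G)$, every non-zero root of $\Deg_\pi$ is a root of unity. This follows from Lusztig's Jordan decomposition and his formulas for unipotent degrees (\cite{Lu84}, \cite{Lu88}; see \cite[Sections 2.3 and 2.6]{GM}).
\end{itemize}
Their consequence below is well known. We include the argument in order to fix the exponent.

\begin{Lem}\label{power}
For $\pi\in\Irr(G)$ one has $\omega_\pi=\pm q^{\kappa(\pi)}$.
\end{Lem}

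\begin{proof}
Let $f$ be a real polynomial all of whose roots are roots of unity, and let $j$ be the multiplicity of the root $1$. Factoring $f$ over $\mathbb R$, one sees that
\begin{equation}\label{recip}
t^{\deg f}f(1/t)=(-1)^jf(t).
\end{equation}
In particular $t^{N_G}g_w(1/t)=\varepsilon_wg_w(t)$. Together with (a) and the self-adjointness of $D_G$, this gives
\[
\Deg_{D_G\pi}(t)=t^{N_G}\Deg_\pi(1/t).
\]
By (b), we can write $\Deg_\pi(t)=t^{a_\pi}f(t)$ with $f$ as in \eqref{recip} and $\deg f=A_\pi-a_\pi$. Hence
\[
\Deg_{D_G\pi}(t)=\pm\,t^{N_G-a_\pi-A_\pi}\Deg_\pi(t).
\]
Now set $t=q$.
\end{proof}

\section{Proof of Theorem \ref{spectrum}}\label{proof}

\subsection{The scalar}
Let $G$ act on $\Fun(G)$ by $(\rho(x)f)(g)=f(gx)$. In the decomposition $\Fun(G)=\bigoplus V_\pi^*\otimes V_\pi$, this is the action on the second factors. The space $\Fun(G/U)$ is the image of $\rho(e_U)$, and on it $\calR=\rho([U][\oU])$. So $\calR$ is given by the element
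\[
\tau=[U][\oU]\,e_U=|U|^2e_Ue_\oU e_U.
\]
Proposition \ref{key} can be rewritten as
\begin{equation}\label{ratio}
z_L\,\tau=|U|\,z_G\,e_U.
\end{equation}
The subspace $E(\pi,\sigma)$ is stable under $\tau$. By Lemma \ref{omega}, applied to $G$ and to $L$, the elements $z_G$ and $z_L$ act on it by $\omega_\pi$ and $\omega_\sigma$. Since $\omega_\sigma\ne0$, part 1) follows from \eqref{ratio}.

\subsection{The exponent}
The operators $\rho(e_U)$ and $\rho(e_\oU)$ are orthogonal projections. So the eigenvalues of $\calR$ lie in the interval $[0,|U|^2]$. By Lemma \ref{power}, the scalar in part 1) is $\pm q^{k(\pi,\sigma)}$. It follows that the sign is positive and that $k(\pi,\sigma)\le2d$.

The matrix of $\calR$ in the basis of delta functions has integer entries. So $q^{k(\pi,\sigma)}$ is an algebraic integer, and $k(\pi,\sigma)\ge0$. This proves part 2).

Part 3) follows from \eqref{decomp}, since $\dim E(\pi,\sigma)=m(\pi,\sigma)\pi(1)\sigma(1)$. \qed

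\medskip
\noindent{\bf Warning.} It is essential that the two parabolic subgroups be opposite. Take two Borel subgroups of $GL_4(\FF_q)$ in relative position $s_2s_1s_3$. On functions on the flag variety, the analogue of $\calR$ is conjugate to the Hecke operator $T_1^2T_3^2T_2^2$. In the two-dimensional irreducible representation of the Hecke algebra, this element has trace $q(q^2+1)(q^2-q+1)$ and determinant $q^6$. For $q=2$ its eigenvalues are $15\pm\sqrt{161}$.

\section{The general linear group}\label{linear}

\subsection{Characters}
In this section $G=GL_n(\FF_q)$ and $L=\prod_{i=1}^lGL_{n_i}(\FF_q)$, so $d=\sum_{i<j}n_in_j$. For a partition $\lambda$, let $\lambda'$ be its conjugate and let $h(x)$ be the hook length of a box $x$. Put
\[
b(\lambda)=\sum_i(i-1)\lambda_i,\qquad
\delta_\lambda(q)=\frac{q^{b(\lambda)}}{\prod_{x\in\lambda}(q^{h(x)}-1)},\qquad
\psi_n(q)=\prod_{i=1}^n(q^i-1).
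\]
The content sum of $\lambda$ is
\[
\ct(\lambda)=\sum_{(i,j)\in\lambda}(j-i)=b(\lambda')-b(\lambda).
\]

Let $\calC$ be the set of irreducible cuspidal characters of all the groups $GL_j(\FF_q)$, $j\ge1$. We write $|c|=j$ if $c\in\calC$ is a character of $GL_j(\FF_q)$. The number of such $c$ is
\[
I_j(q)=\frac1j\sum_{i\mid j}\operatorname{\text{M\"ob}}(j/i)\,(q^i-1),
\]
where M\"ob is the M\"obius function.

We use the following results of Green \cite{Gr} and Zelevinsky \cite{Ze} (see also \cite[Chapter IV]{Ma}, where all partitions are conjugated). The irreducible characters $\pi_\blam$ of $G$ are indexed by the functions $\blam$ from $\calC$ to partitions with $\sum_c|c|\,|\blam(c)|=n$. Their degrees are
\begin{equation}\label{green}
\pi_\blam(1)=\psi_n(q)\prod_{c\in\calC}\delta_{\blam(c)}(q^{|c|}).
\end{equation}
Harish-Chandra induction and restriction make the sum over $n$ of the groups of virtual characters into a graded connected Hopf algebra. The map $\pi_\blam\mapsto\bigotimes_cs_{\blam(c)}$ identifies it with a tensor product of copies of the Hopf algebra of symmetric functions, one for each $c\in\calC$. Here $s_\lambda$ is the Schur function.

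In particular, if $\sigma=\pi_{\bmu^1}\boxtimes\dots\boxtimes\pi_{\bmu^l}$, then
\begin{equation}\label{LR}
m(\pi_\blam,\sigma)=\prod_{c\in\calC}C^{\blam(c)}_{\bmu^1(c),\dots,\bmu^l(c)},
\end{equation}
where $C^\lambda_{\mu^1,\dots,\mu^l}$ is the coefficient of $s_\lambda$ in $s_{\mu^1}\cdots s_{\mu^l}$.

\subsection{Statement of the result}
Put $\ct(\blam)=\sum_c|c|\,\ct(\blam(c))$. Define a power series in $x=(x_1,\dots,x_l)$ by
\[
Z(q,t,x)=\sum_{\lambda,\mu^1,\dots,\mu^l}C^\lambda_{\mu^1,\dots,\mu^l}\,
\delta_\lambda(q)\,t^{\ct(\lambda)}
\prod_{i=1}^l\delta_{\mu^i}(q)\,t^{-\ct(\mu^i)}x_i^{|\mu^i|},
\]
the sum being over ordinary partitions.

\begin{Thm}\label{gln}
1) Let $\sigma=\pi_{\bmu^1}\boxtimes\dots\boxtimes\pi_{\bmu^l}$. On $E(\pi_\blam,\sigma)$ the operator $\calR$ acts by $q^k$, where
\[
k=\sum_{i<j}n_in_j+\ct(\blam)-\sum_{i=1}^l\ct(\bmu^i).
\]

2) Let $M_k(n_1,\dots,n_l)$ be the multiplicity of the eigenvalue $q^k$. Then
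\begin{multline*}
\sum_{n_1,\dots,n_l\ge0}\ \sum_k
\frac{M_k(n_1,\dots,n_l)\,t^{k-d}\,x_1^{n_1}\cdots x_l^{n_l}}
{\psi_n(q)\,\psi_{n_1}(q)\cdots\psi_{n_l}(q)}\\
=\prod_{j\ge1}Z(q^j,t^j,x_1^j,\dots,x_l^j)^{I_j(q)},
\end{multline*}
where in each term $n=\sum n_i$ and $d=\sum_{i<j}n_in_j$.

3) For fixed $k,n_1,\dots,n_l$, the multiplicity $M_k(n_1,\dots,n_l)$ is a polynomial in $q$.
\end{Thm}

\subsection{Proof of Theorem \ref{gln}}
Consider the antipode of a graded connected Hopf algebra in degree $n>0$. It is a sum over the compositions of $n$. A composition with $j$ parts contributes $(-1)^j$ times the corresponding component of the iterated coproduct, followed by the product. In our case these compositions index the standard parabolic subgroups $\bQ$, and $r(\bQ)=n-j$. So the antipode is $(-1)^nD_G$.

On symmetric functions the antipode takes $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$. Hence $D_G\pi_\blam=\pm\pi_{\blam'}$, where $\blam'(c)=\blam(c)'$. Conjugate partitions have the same hook lengths, so \eqref{green} gives
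\[
\omega_{\pi_\blam}=\pm q^{\ct(\blam)}.
\]
The element $z_L$ is the tensor product of the corresponding elements for the factors of $L$. Thus $\omega_\sigma=\prod_i\omega_{\pi_{\bmu^i}}$. Part 1) now follows from Theorem \ref{spectrum}(1) and the non-negativity of the eigenvalues.

For part 2), sum the quantities $m(\pi_\blam,\sigma)\,\pi_\blam(1)\,\sigma(1)\,t^{k-d}$ over $\blam,\bmu^1,\dots,\bmu^l$. By \eqref{green}, \eqref{LR} and part 1), after division by $\psi_n\psi_{n_1}\cdots\psi_{n_l}$ each of them is a product over $c\in\calC$. So is the monomial $x_1^{n_1}\cdots x_l^{n_l}$. The partitions attached to different $c$ vary independently, and the sum over those attached to one $c$ with $|c|=j$ is $Z(q^j,t^j,x_1^j,\dots,x_l^j)$. This proves part 2).

The series $Z$ has constant term $1$, and $I_j(q)$ is a polynomial in $q$. So part 2) expresses $M_k(n_1,\dots,n_l)$ as an element of $\mathbb Q(q)$. This rational function takes integer values at all prime powers, and is therefore a polynomial. \qed

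\medskip
\noindent{\bf Examples.} 1) Let $(n_1,n_2)=(n-1,1)$. Then $\blam$ is obtained from $\bmu^1$ by adding one box to $\bmu^1(c)$, for some $c$ with $|c|=1$. If the box is in row $i$ and column $j$, the eigenvalue is $q^{n-1+j-i}$. For the two constituents of the space of functions on $\mathbb P^{n-1}(\FF_q)$ we get $q^{2n-2}$ and $q^{n-2}$, in agreement with the direct computation in \cite[Section 3]{MY}.

2) For $(n_1,n_2)=(2,1)$ the multiplicities are as follows.
\[
\begin{array}{c|l}
\text{eigenvalue}&\text{multiplicity divided by }q-1\\ \hline
q^4&1\\
q^3&(q+1)(q^3-q-2)\\
q^2&(q^2+q+1)(q^4-2q^3-2q^2+4q+1)\\
q&q(q+1)(q^3-q^2-q-1)\\
1&q^4
\end{array}
\]
For $q=2$ they are $1,12,7,6,16$. Their sum is $42=|G/U|$. The resulting trace is $168=|G|$, as it must be, since every diagonal entry of $\calR$ equals $|U|$.

\section{Some consequences}\label{conseq}

We return to an arbitrary group $G$.

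\subsection{Other coefficients}
For opposite parabolic subgroups, Theorem \ref{spectrum} makes the invertibility theorem of \cite{HL} and \cite{DD} explicit. Define $h\in\ZZ[t]$ and $\nu\in\ZZ$ by
\[
\prod_{0\le k\le 2d,\ q^k\in\ZZ}(t-q^k)=t\,h(t)-\nu.
\]
They depend only on $q$ and $d$, and $\nu$ is a power of $p$ up to sign.

\begin{Cor}
1) For functions with values in any commutative $\ZZ[1/p]$-algebra, one has $R^{-1}=\nu^{-1}h(\calR)R'$.

2) Let $K$ be an algebraically closed field of characteristic different from $p$. Let $\beta$ and $\beta'$ be block idempotents of $KG$ and $KL$. On the image of $\rho(\beta\beta')$ in the space of $K$-valued functions on $G/U$, the operator $\calR$ has at most one eigenvalue.
\end{Cor}

\begin{proof}
Over $\mathbb C$, the operator $\calR$ is diagonalizable. Its eigenvalues are rational and are among $1,q,\dots,q^{2d}$. Hence $h(\calR)R'R=\nu$. This is an identity between square integer matrices, and it implies 1).

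The element $z_L$ is annihilated by $\prod_\sigma(t-\omega_\sigma)$. By Lemma \ref{power}, each of the rational numbers $\omega_\sigma$ is a unit of $\ZZ[1/p]$. So $z_L$ is invertible in $\ZZ[1/p]L$, and \eqref{ratio} gives $\calR=|U|\,\rho(z_Gz_L^{-1})$ over $K$. A central element acts on a block as a scalar plus a nilpotent element, and $z_G$ commutes with $z_L^{-1}$. This proves 2).
\end{proof}

\subsection{Self-opposite parabolic subgroups}
Suppose that $w\in G$ normalizes $\bL$ and that $w\bP w^{-1}=\overline\bP$. Then one has the intertwining operator
\[
(T_wf)(g)=\sum_{u\in U}f(guw)
\]
from $\Fun(G/U)$ to itself.

\begin{Cor}
The operator $T_w$ is diagonalizable. Each of its eigenvalues is a root of unity times $q^{k/2}$, where $k$ is an integer and $0\le k\le2d$.
\end{Cor}

\begin{proof}
The element $w$ interchanges $\bP$ and $\overline\bP$, so $w^2\in L$. Therefore
\[
T_w^2=\rho([U]w[U]w)=\calR\,\rho(w^2),
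\]
and the two factors on the right commute. If $j$ is the order of $w^2$, then $T_w^{2j}=\calR^j$. By Theorem \ref{spectrum}, this operator is diagonalizable with non-zero eigenvalues $q^{jk}$, $0\le k\le 2d$.
\end{proof}

\subsection{Stokes data}
Consider a chain $\bG=\bL_0\supset\bL_1\supset\dots\supset\bL_s$, where $\bL_i$ is the intersection of two opposite $F$-stable parabolic subgroups $\bL_i\bU_i$ and $\bL_i\overline\bU_i$ of $\bL_{i-1}$. Fix integers $r_1,\dots,r_s\ge1$ and an element $y\in L_s$, and put
\[
\Theta=([U_1][\oU_1])^{r_1}\cdots([U_s][\oU_s])^{r_s}\,y\ \in\ZZ G.
\]
Products of this shape describe the monodromy of a connection at an untwisted irregular singular point, in terms of its Stokes matrices and its formal monodromy; see Boalch \cite{Bo}.

\begin{Cor}\label{stokes}
For every $\sigma_0\in\Irr(G)$ one has
\[
\sigma_0(\Theta)=\sum_{\sigma_1,\dots,\sigma_s}\sigma_s(y)
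\prod_{i=1}^s m(\sigma_{i-1},\sigma_i)\,q^{\,r_i\,k(\sigma_{i-1},\sigma_i)},
\]
where $\sigma_i$ runs over $\Irr(L_i)$.
\end{Cor}

\begin{proof}
Let $x\in\ZZ L$ and $r\ge1$. The element $([U][\oU])^rx$ is unchanged by left multiplication by $e_U$, and $x$ commutes with $e_U$. By the cyclic invariance of the trace, this element has the same trace on $V_\pi$ as
\[
([U][\oU])^re_U\,x=\tau^rx.
\]
By Theorem \ref{spectrum}, that trace is $\sum_\sigma m(\pi,\sigma)\,q^{rk(\pi,\sigma)}\sigma(x)$. Now use induction on $s$.
\end{proof}

Given $j$ such elements $\Theta_1,\dots,\Theta_j$, consider the equation
\[
\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}\ \prod_{i=1}^jc_i\theta_ic_i^{-1}=1,
\]
where $a_i,b_i,c_i\in G$ and $\theta_i$ runs over the terms of $\Theta_i$, counted with multiplicity. By Frobenius's formula it has
\[
|G|^{2g-1+j}\sum_{\pi\in\Irr(G)}\pi(1)^{2-2g-j}\prod_{i=1}^j\pi(\Theta_i)
\]
solutions, and Corollary \ref{stokes} evaluates every factor $\pi(\Theta_i)$. For $GL_n(\FF_q)$, with $s=1$ and $\bL_1$ a torus, a formula of this kind was proved in \cite{HMW}.

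\end{document}
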